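\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Lie}{\mathcal{L}}
\newcommand{\p}{\partial}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Diff}{Diff}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title[Moser stability with a moving singular locus]{Moser stability for $E$-symplectic manifolds with a moving singular locus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Moser theorem of Miranda and Scott compares two singular symplectic forms which have the same singularities and are joined by a nondegenerate segment. We show that it holds along all paths exactly when the second $E$-cohomology group is Hausdorff. We then let the singularities vary. Among the smooth Poisson structures near a compact $c$-symplectic manifold, those with the same singularities up to a small diffeomorphism are cut out by finitely many explicit equations, and are classified by their $c$-cohomology class. When the singular locus is a union of embedded hypersurfaces, they exhaust the nearby Poisson structures if and only if $c$-cohomology and Poisson cohomology agree in degree two. A four-dimensional example shows that this equivalence fails for general $E$.
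\end{abstract}

\maketitle

\section{Introduction}

Miranda and Scott \cite{ms} extended Moser's theorem \cite{moser} to a class of the symplectic Lie algebroids of Nest and Tsygan \cite{nt}: on a compact manifold, two cohomologous $E$-symplectic forms are isotopic if the segment between them is nondegenerate. Both the path and the module $E$ are prescribed in this statement. The second restriction is the serious one, since the degeneracy locus of a Poisson structure moves under perturbation, and can change its type where it is singular. This paper deals with both restrictions.

Throughout, $M$ is compact without boundary, and spaces of tensors and of diffeomorphisms carry the $C^\infty$ topology.

\begin{definition}
Let $E$ be a locally free involutive submodule of $Vect(M)$. We write ${^E}\Omega^*(M)$ for the de Rham complex of the corresponding Lie algebroid and ${^E}H^*(M)$ for its cohomology. An \textbf{$E$-symplectic form} is a closed nondegenerate $\omega\in{^E}\Omega^2(M)$, and an \textbf{$E$-isotopy} is the flow of a time-dependent element of $E$.

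The inverse $\Pi=\omega^{-1}$ is a Poisson structure, and it identifies ${^E}\Omega^*(M)$ with the subcomplex $\wedge^*E$ of the Poisson complex. We call $\Pi$ \textbf{infinitesimally stable} if the induced map ${^E}H^2(M)\to H^2_\Pi(M)$ is an isomorphism. We call it \textbf{stable} if, for each neighborhood $\mathcal D$ of the identity in $\Diff(M)$, every Poisson structure close enough to $\Pi$ is pulled back by an element of $\mathcal D$ to the inverse of an $E$-symplectic form.
\end{definition}

Our results are the following.
\begin{description}
\item[Arbitrary paths] The endpoints of any continuous path of cohomologous $E$-symplectic forms are $E$-isotopic. All smooth paths of this kind are induced by $E$-isotopies if and only if ${^E}H^2(M)$ is Hausdorff (Theorem \ref{thm:paths}).
\item[Moving singularities] Let $E$ consist of the vector fields tangent to a self-transverse immersed hypersurface $Z$, so that $\omega$ is $c$-symplectic in the sense of \cite{ms}. We single out certain \emph{smoothable} components $Y_1,\dots,Y_\nu$ of the double locus of $Z$. Our main result, Theorem \ref{thm:main}, says that a Poisson structure near $\Pi$ which keeps a double point near one chosen point of each $Y_i$ is $c$-symplectic for a small deformation of $Z$, and is classified by its class in ${^c}H^2(M)$. There is no genericity assumption on $\omega$ and no restriction on the crossings of $Z$.
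\item[A criterion for stability] The map ${^c}H^2(M)\to H^2_\Pi(M)$ is injective with cokernel $\R^\nu$ (Theorem \ref{thm:H2}). Hence infinitesimal stability implies stability on every $c$-manifold. The converse holds if the components of $Z$ are embedded (Corollary \ref{cor:iff}). The structure on $S^4$ found in \cite{ms} turns out to be stable.
\item[General $E$] Infinitesimal stability does not imply stability for all $E$. This already fails for the product of a $b$-surface and an elliptic surface (Theorem \ref{thm:counter}).
\end{description}

Other Moser theorems for a fixed Lie algebroid appear in \cite{klaasse, llss}. The closest result in the smooth category is due to M\u{a}rcu\c{t} and Osorno Torres \cite{mot}, who classify the Poisson structures near a $b$-symplectic one. There $Z$ has no crossings and persists by transversality, an argument which is unavailable at a crossing; see \cite{witte} for a discussion of the same difficulty for elliptic divisors. Lanius \cite{lanius} computed Poisson cohomology, in all degrees, for the special class of partitionable $c$-symplectic forms.

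In the holomorphic category the deformation problem was studied by Ran \cite{ran1,ran2} and by Matviichuk, Pym and Schedler \cite{mps}. The notion of a smoothable stratum, its role in Poisson cohomology and the local model for smoothing it come from \cite{mps}, where the whole formal deformation space is described. In the smooth category the Poisson complex is not elliptic, and formal deformations do not control actual nearby structures. We use instead a quadratic estimate on the double locus, followed by a Nash--Moser iteration in the style of \cite{conn, marcut}.

Two questions are left open. We do not classify the nearby structures in which some $Y_i$ has been smoothed, and we do not decide whether a smoothable component which meets itself can always be smoothed.

\textbf{Organization of this paper:}
Section 2 treats paths for a fixed $E$. Section 3 contains the main theorem, its proof and the example of $S^4$. In Section 4 we construct smoothings, compute the second Poisson cohomology group of a $c$-symplectic manifold, and give the counterexample.

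\section{The path method for a fixed $E$}

We write $\|\cdot\|_r$ for a $C^r$ norm. The group ${^E}H^2(M)$ is Hausdorff when the exact $E$-forms of degree $2$ form a closed subspace. By the open mapping theorem this holds whenever the group is finite dimensional.

\begin{theorem}\label{thm:paths}
Let $\omega_0$ be an $E$-symplectic form on $M$.
\begin{enumerate}[(a)]
\item If $\omega_t$, $0\le t\le1$, is a $C^0$-continuous path of $E$-symplectic forms in the class $[\omega_0]$, then $\rho_1^*\omega_1=\omega_0$ for some $E$-isotopy $\rho_t$.
\item Every smooth path as in (a) admits an $E$-isotopy with $\rho_t^*\omega_t=\omega_0$ for all $t$ if and only if ${^E}H^2(M)$ is Hausdorff.
\end{enumerate}
\end{theorem}

\begin{proof}
For a fine subdivision of $[0,1]$, the segments between consecutive forms are nondegenerate. Applying the theorem of \cite{ms} to each and concatenating gives (a).

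By Cartan's formula, the flow of $X_t\in E$ satisfies $\rho_t^*\omega_t=\omega_0$ if and only if
\begin{equation}\label{eq:moser}
\dot\omega_t=-d(\iota_{X_t}\omega_t).
\end{equation}
Suppose that the space $\mathcal B$ of exact $2$-forms is closed. Then $\dot\omega_t$ is a smooth curve in $\mathcal B$, and $d:{^E}\Omega^1(M)\to\mathcal B$ is a surjection of Fr\'echet spaces. Smooth curves lift along such surjections, because $C^\infty([0,1],\mathcal B)=C^\infty([0,1])\widehat\otimes_\pi\mathcal B$ and the completed projective tensor product preserves them \cite[Chapters 43, 44, 50]{treves}. So $\dot\omega_t=d\mu_t$ with $\mu_t$ smooth in $t$, and $\iota_{X_t}\omega_t=-\mu_t$ solves \eqref{eq:moser}.

Suppose instead that exact forms $\beta_j$ converge to a form $\beta$ which is not exact. Choose smooth functions $\chi_j$ of integral $1$ supported in $(\frac1{j+1},\frac1j)$. After passing to a subsequence of the $\beta_j$ we have $\|\chi_j\|_j\|\beta_{j+1}-\beta_j\|_j\le2^{-j}$. Then
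\[
\gamma_t=\sum_{j\geq 1}\chi_j(t)(\beta_{j+1}-\beta_j)
\]
is a smooth path of exact forms with $\gamma_0=0$ and $\int_0^1\gamma_t\,dt=\beta-\beta_1$. For small $\delta>0$ the forms $\omega_t=\omega_0+\delta\gamma_t$ are $E$-symplectic. If \eqref{eq:moser} had a solution, integrating twice in $t$ would show that $\beta-\beta_1$ is exact, a contradiction.
\end{proof}

\begin{example}
On $T^3$ let $E$ be generated by $\p_x+\alpha\p_y$ and $\p_z$, where $\alpha$ is a Liouville number, and let $\omega_0$ be the dual area form. Then $f\omega_0$ is exact for every trigonometric polynomial $f$ of mean zero, but not for every smooth $f(x,y)$ of mean zero, because of small divisors. So some smooth paths of cohomologous leafwise symplectic forms are not induced by any leafwise isotopy.
\end{example}

\section{A Moser theorem for nearby Poisson structures: $c$-manifolds}

Let $Z$ be a compact hypersurface with a self-transverse immersion into $M^{2n}$. We also write $Z$ for its image. The vector fields tangent to $Z$ are the sections of a bundle ${^c}TM$, and the corresponding cohomology ${^c}H^*(M)$ is finite dimensional by the Mazzeo--Melrose theorem of \cite{ms}. We fix a $c$-symplectic form $\omega$ and put $\Pi=\omega^{-1}$, with the conventions $X_f=\Pi(df,\cdot)$ and $\iota_{X_f}\omega=df$.

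An \textbf{adapted chart} is a coordinate cube, centered at $0$, in which $Z=\{x_1\cdots x_k=0\}$. There ${^c}TM$ has the commuting frame $\xi_i=x_i\p_i$ for $i\le k$ and $\xi_i=\p_i$ for $i>k$. We identify a section of $\K=\wedge^{2n}TM$ with its coefficient in the chart. Thus $\Pi^n=u_0x_1\cdots x_k$ with $u_0$ nowhere zero.

\subsection{Smoothable components}

For a bivector $\sigma$ and a section $F$ of $\K$, define a section $D_\sigma F$ of $TM\otimes\K$ by $(D_\sigma F)(df)=\Lie_{\sigma(df,\cdot)}F$. For Poisson $\sigma$ this is the usual Poisson module structure on $\K$; compare \cite{elw}. In coordinates,
\begin{equation}\label{eq:D}
(D_\sigma F)^i=\sum_j\big(\sigma^{ij}\p_jF-F\,\p_j\sigma^{ij}\big).
\end{equation}
Hamiltonian flows preserve a Poisson structure. So for Poisson $\sigma$ and any function $g$,
\begin{equation}\label{eq:inv}
D_\sigma\sigma^n=0,\qquad D_\Pi(g\Pi^n)=-X_g\otimes\Pi^n.
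\end{equation}

Let $Y$ be a connected component of the double point manifold $\overline{Z_2}$, which consists of the unordered pairs of distinct points of $Z$ with the same image. It is compact and immersed in $M$, and we choose adapted charts so that locally $Y=\{x_1=x_2=0\}$. It is itself a $c$-manifold, with hypersurface $\{x_3\cdots x_k=0\}$. We call the points of this hypersurface \textbf{triple points} and denote their complement by $Y^\circ$.

If $\lambda=\frac12\sum a^{ij}\xi_i\wedge\xi_j$ is a $c$-bivector, then \eqref{eq:D} shows that the restriction of $D_\lambda F$ to $Y$ depends only on $s=F|_Y$ and equals
\begin{equation}\label{eq:DY}
D^Y_\lambda s=\sum_{i\ge3}\Big(\sum_{j\ge3}a^{ij}\xi_js-s\sum_{j\ge3}\xi_ja^{ij}-s\sum_{j\le k}a^{ij}\Big)\xi_i .
\end{equation}
We regard this as a section of ${^c}TY\otimes\K|_Y$ and take its norms in that bundle.

\begin{definition}
Let $I_Y$ be the space of smooth sections $s$ of $\K|_Y$ which vanish at the triple points and are invariant under Hamiltonian flows, that is, $D^Y_\Pi s=0$. The component $Y$ is \textbf{smoothable} if $I_Y\neq0$.
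\end{definition}

Write $\omega_{ij}=\omega(\xi_i,\xi_j)$. Since $\xi_1,\xi_2$ vanish on $Y$ as vector fields, $d\omega=0$ gives
\begin{equation}\label{eq:closed}
\xi_i\omega_{lj}=\xi_j\omega_{li}\quad\text{on }Y,\qquad l=1,2.
\end{equation}
In particular the \textbf{biresidue} $B=\omega_{12}|_Y$ is a constant, well defined up to sign. For $\lambda=\Pi$ the block $(a^{ij})_{i,j\ge3}$ has determinant $B^2/\det(\omega_{ij})$. So if $B\ne0$ and $\lambda$ is near $\Pi$, composing $D^Y_\lambda$ with the inverse of this block gives a ${^c}TY$-connection $\nabla^\lambda$ on $\K|_Y$. We write $\nabla=\nabla^\Pi$, and locally $\nabla_{\xi_i}s=\xi_is-c_is$ with $c_i$ smooth.

\begin{lemma}\label{lem:IY}
\begin{enumerate}[(a)]
\item If $B=0$, then $\|s\|_0\le C\|D^Y_\lambda s\|_0$ for all $s$ and all $c$-bivectors $\lambda$ which are $C^1$-close to $\Pi$. In particular $I_Y=0$.
\item If $B\ne0$, a nonzero smooth solution of $\nabla s=0$ has no zero in $Y^\circ$. In particular $\dim I_Y\le1$. For large $m$, all $C^m$ solutions are smooth.
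\end{enumerate}
\end{lemma}

\begin{proof}
(a) The section $\xi_1+\xi_2$ of ${^c}TM|_Y$ does not depend on the chart. Since $B=0$, the form $\theta=\iota_{\xi_1+\xi_2}\omega$ annihilates $\xi_1$ and $\xi_2$, so it is a $c$-form on $Y$. For $\lambda=\Pi$ we have $\sum_i\theta_ia^{ij}=\delta^j_1+\delta^j_2$, and by \eqref{eq:closed}
\[
\sum_{i,j\ge3}\theta_i\,\xi_ja^{ij}=-\sum_{i,j\ge3}a^{ij}\xi_j\theta_i=0.
\]
Hence $\theta(D^Y_\Pi s)=-2s$. Trivialize $\K|_Y$ locally by unit sections for some metric. For $\lambda$ near $\Pi$ we get $\theta(D^Y_\lambda s)=W(s)+cs$, where $W$ is a vector field on $Y$ and $c\le-1$. At a maximum of $|s|$ the term $W(s)$ vanishes, and the estimate follows.

(b) A solution which vanishes at a point of $Y^\circ$ vanishes on the component of $Y^\circ$ containing it. If smooth, it then vanishes to infinite order along each wall $x_i=0$ of that component. A nonzero solution of $x_i\p_is=c_is$ is bounded below in absolute value by a multiple of a power of $|x_i|$. So $s$ vanishes across the wall too, and hence on all of $Y$.

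The set $Y^\circ$ has finitely many components. The spaces of $C^m$ solutions therefore form a decreasing sequence of finite dimensional spaces, which must stabilize.
\end{proof}

Let $Y_1,\dots,Y_\nu$ be the smoothable components. Choose $y_i\in Y_i^\circ$, an adapted chart centered at $y_i$, and a small disc $\Delta_i$ about $0$ in its $(x_1,x_2)$-plane. The function $\Pi^n|_{\Delta_i}=u_0x_1x_2$ has a single critical point, which is nondegenerate. The same is then true of $\sigma^n|_{\Delta_i}$ for bivectors $\sigma$ near $\Pi$. We denote the critical value by $\eps_i(\sigma)$ and put $\eps=(\eps_1,\dots,\eps_\nu)$. Finally, let $H$ be a space of closed $c$-forms of degree $2$ which maps isomorphically onto ${^c}H^2(M)$.

\begin{theorem}[\textbf{Moser theorem with a moving singular locus}]\label{thm:main}
Let $(M,Z,\omega)$ be a compact $c$-symplectic manifold. For every sufficiently small neighborhood $\mathcal V$ of $(\mathrm{id},0)$ in $\Diff(M)\times H$ there is a neighborhood $\mathcal U$ of $\Pi$ in $\Gamma(\wedge^2TM)$ such that, for each Poisson structure $\sigma\in\mathcal U$,
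\[
\eps(\sigma)=0\quad\Longleftrightarrow\quad\phi^*\sigma=(\omega+\beta)^{-1}\ \text{ for some }(\phi,\beta)\in\mathcal V.
\]
The form $\beta$ is then determined by $\sigma$.

In particular, if no component is smoothable, then $\Pi$ is stable, and all Poisson structures near $\Pi$ are classified up to small diffeomorphisms by their classes in ${^c}H^2(M)$.
\end{theorem}

The plan is to make $\sigma^n$ vanish on $Z$ by successive diffeomorphisms. To first order, the only obstruction is the restriction of $\sigma^n$ to the double locus. We will see that the Jacobi identity makes this obstruction quadratically small.

\subsection{A quadratic estimate on the double locus}

Choose a small closed cube $U_i$ about $y_i$ in the chart above. For a section $s$ of $\K|_Y$, let $\langle s\rangle$ be the supremum of $|s|$ over the triple points (zero if there are none), to which we add $\min_{U_i\cap Y_i}|s|$ if $Y=Y_i$.

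\begin{lemma}\label{lem:apriori}
There are $m$ and $C$ such that, for every component $Y$, every smooth $s$ and every $c$-bivector $\lambda$ which is $C^{m+1}$-close to $\Pi$,
\[
\|s\|_0\le C\big(\|D^Y_\lambda s\|_m+\langle s\rangle\big).
\]
\end{lemma}

\begin{proof}
By Lemma \ref{lem:IY}(a) we may assume $B\ne0$. Cover $Y$ by finitely many adapted cubes. Take $m$ as in Lemma \ref{lem:IY}(b), and so large that $m/2n\ge2\sup|c_i|+1$ in all of these cubes. We claim that
\begin{equation}\label{eq:garding}
\|s\|_m\le C(\|\nabla s\|_m+\|s\|_{m-1}).
\end{equation}
Let $v=\p^\alpha s$ with $|\alpha|=m$, and choose $i$ with $\alpha_i\ge m/2n$. If $\xi_i=\p_i$, we bound $v$ by differentiating $\p_is=c_is+\nabla_{\xi_i}s$. If $\xi_i=x_i\p_i$, applying $\p^\alpha$ gives
\[
(x_i\p_i+\alpha_i)v=c_iv+h,\qquad |h|\le C(\|\nabla s\|_m+\|s\|_{m-1}).
\]
Hence $v(x)=\int_0^1\tau^{\alpha_i-1}(c_iv+h)(\dots,\tau x_i,\dots)\,d\tau$. On the cube this gives $\sup|v|\le\frac12\sup|v|+\sup|h|$, which proves \eqref{eq:garding}.

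Next we show that $\|s\|_m\le C(\|\nabla s\|_m+\langle s\rangle)$. Otherwise there are sections $s_j$ with $\|s_j\|_m=1$ and $\|\nabla s_j\|_m+\langle s_j\rangle\to0$. A subsequence converges in $C^{m-1}$, hence in $C^m$ by \eqref{eq:garding}. The limit $s$ is nonzero and satisfies $\nabla s=0$ and $\langle s\rangle=0$. It is smooth by the choice of $m$, so it lies in $I_Y$. Thus $Y=Y_i$ for some $i$, and $s$ has a zero in $U_i\cap Y_i$, contrary to Lemma \ref{lem:IY}(b).

Finally, $\nabla^\lambda-\nabla$ is multiplication by a $C^m$-small $c$-form. So the last estimate also holds for $\nabla^\lambda$, and $\|\nabla^\lambda s\|_m\le C\|D^Y_\lambda s\|_m$.
\end{proof}

We write $\|F\|_{Z,r}$ for the $C^r$ norm of the pullback of $F$ to the manifold $Z$.

\begin{lemma}\label{lem:division}
There are linear operators assigning to $F\in\Gamma(\K)$ a function $QF$, a section $RF$ of $\K$ and a vector field $TF$, such that $F=(QF)\Pi^n+RF$, $Q\Pi^n=1$, and
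\begin{gather*}
\|QF\|_r\le C_r\|F\|_{r+2n},\qquad \|RF\|_r\le C_r\|F\|_{Z,r},\qquad \|TF\|_r\le C_r\|F\|_{Z,r+2n},\\
\sup_Z|F-\Lie_{TF}\Pi^n|\le C\sup_{\overline{Z_2}}|F|.
\end{gather*}
There is also a linear map $\sigma\mapsto\lambda$ from bivectors to $c$-bivectors which fixes $\Pi$, is bounded from $C^{r+2}$ to $C^r$, and bounds $\|\sigma-\lambda\|_r$ by the $C^r$ norms of the restrictions $\sigma^{il}|_{x_l=0}$, $l\le k$, in finitely many adapted charts.
\end{lemma}

\begin{proof}
By a partition of unity it suffices to work in one adapted chart. Let $\pi_i$ be the operator which sets $x_i=0$ if $i\le k$, and let $\pi_i=0$ otherwise. The function $(1-\pi_i)F$ is divisible by $x_i$, at the cost of one derivative. Expanding $\prod_{i\le k}(\pi_i+(1-\pi_i))$ gives $F=F_0+\sum_{i\le k}F_i+F'$, where
\[
F_0=\prod_{j\le k}(1-\pi_j)F,\qquad F_i=\pi_i\prod_{j\le k,\,j\ne i}(1-\pi_j)F,
\]
and each term of $F'$ contains at least two of the $\pi_i$. Take
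\[
QF=\frac{F_0}{u_0x_1\cdots x_k},\qquad RF=F-F_0,\qquad TF=\sum_{i\le k}\frac{x_iF_i}{u_0x_1\cdots x_k}\,\p_i .
\]
On $Z$ we have $F-\Lie_{TF}\Pi^n=F'$, and the estimates follow. For the last statement take $\lambda^{ij}=(1-\pi_i)(1-\pi_j)\sigma^{ij}$.
\end{proof}

Put $\ell=m+2n+2$. We call a Poisson structure $\sigma$ \textbf{admissible} if $\|\sigma-\Pi\|_\ell<\delta$ and each $U_i$ contains a point at which $\sigma^n$ and its first derivatives vanish.

\begin{proposition}\label{prop:quadratic}
If the $U_i$ and $\delta$ are small enough, every admissible $\sigma$ satisfies
\[
\|\sigma-\lambda\|_{m+2}\le C\|\sigma^n\|_{Z,\ell},\qquad \sup_{\overline{Z_2}}|\sigma^n|\le C\|\sigma^n\|_{Z,\ell}^2 .
\]
\end{proposition}

\begin{proof}
Let $F=\sigma^n$, $P=\sigma-\lambda$ and $\eta=\|F\|_{Z,\ell}$, and abbreviate $RF$ to $R$. In an adapted chart $F=ux_1\cdots x_k+R$, where $u=u_0QF$ is $C^{m+2}$-close to $u_0$ and $\|R\|_\ell\le C\eta$. On the hyperplane $x_l=0$, $l\le k$, the equation $D_\sigma F=0$ reads
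\[
u\,\sigma^{il}\prod_{j\le k,\,j\ne l}x_j=-(D_\sigma R)^i .
\]
The right side is $O(\eta)$ in $C^{\ell-1}$. Dividing by at most $2n-1$ coordinates gives $\|P\|_{m+2}\le C\eta$.

Along a component $Y$ the section $(QF)\Pi^n$ vanishes to second order. Hence $D_\sigma R=0$ and $R=F$ at the points of $Y$, so that
\[
D^Y_\lambda(F|_Y)=-(D_PR)|_Y .
\]
The right side is $O(\eta^2)$ in $C^{m+1}$. Passing from the frame $\p_i$ to the frame $\xi_i$ costs one derivative, so $\|D^Y_\lambda(F|_Y)\|_m\le C\eta^2$. By Lemma \ref{lem:apriori}, it remains to prove that $\langle F|_Y\rangle\le C\eta^2$.

At a triple point, $\lambda$ lies in the exterior square of a subspace of $TM$ of dimension at most $2n-3$. So $\lambda^{n-1}=0$ there, and $F=(\lambda+P)^n=O(\eta^2)$.

In $U_i$ we have $F=ux_1x_2+R$. At a point $z\in U_i$ where $F$ and $dF$ vanish,
\[
x_2(u+x_1\p_1u)=-\p_1R,\qquad x_1(u+x_2\p_2u)=-\p_2R .
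\]
Since $U_i$ is small, $x_1(z)$ and $x_2(z)$ are $O(\eta)$, and so $R(z)=-ux_1x_2=O(\eta^2)$. At the projection $z'$ of $z$ to $Y_i$ we get $|F(z')|=|R(z')|\le|R(z)|+C\eta\|R\|_1\le C\eta^2$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

We use the following standard tools; see \cite{hamilton} and \cite[Section 3]{marcut}.
\begin{itemize}
\item The interpolation inequalities $\|f\|_r\le C\|f\|_0^{1-r/N}\|f\|_N^{r/N}$, and the resulting tame estimates for products and quotients.
\item Smoothing operators $S_t$, $t\ge1$, which for $r\le N$ satisfy
\[
\|S_tV\|_N\le Ct^{N-r}\|V\|_r,\qquad \|V-S_tV\|_r\le Ct^{r-N}\|V\|_N .
\]
\item Estimates for the time-one flow $\phi_W$ of a $C^2$-small vector field $W$, acting on a tensor $\tau$ which is bounded in $C^2$:
\begin{gather*}
\|\phi_W^*\tau\|_N\le C_N(1+\|\tau\|_N+\|W\|_{N+1}),\\
\|\phi_W^*\tau-\tau-\Lie_W\tau\|_0\le C\|W\|_2^2 .
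\end{gather*}
\item If $\sum_j\|W_j\|_{r+2}$ is finite, the compositions $\phi_{W_0}\circ\dots\circ\phi_{W_j}$ converge in $C^{r+1}$. They stay $C^{r+1}$-close to the identity if the sum is small.
\end{itemize}

\emph{One step.} Put $a=2n+1$, $e(\sigma)=\sup_Z|\sigma^n|$ and $K_N(\sigma)=1+\|\sigma\|_N$. Let $\sigma$ be admissible, let $F=\sigma^n$ and $\eta=\|F\|_{Z,\ell}$, and define
\[
V=-\frac{TF}{QF},\qquad W=S_tV,\qquad \sigma_+=\phi_W^*\sigma .
\]
For $N\ge\ell$, Lemma \ref{lem:division} gives
\begin{equation}\label{eq:W}
\|V\|_2+\|W\|_2\le C\eta,\qquad \|V\|_{N-2n}+\|W\|_{N-2n}\le C_NK_N(\sigma).
\end{equation}
Since $\Pi^n$ vanishes on $Z$, we have $\Lie_V((QF)\Pi^n)=-\Lie_{TF}\Pi^n$ there. So on $Z$
\[
F+\Lie_VF=(F-\Lie_{TF}\Pi^n)+\Lie_V(RF)=O(\eta^2),
\]
by Lemma \ref{lem:division} and Proposition \ref{prop:quadratic}. Also $\|V-W\|_1\le C_Nt^{a-N}K_N(\sigma)$ and $\|W\|_{N+1}\le C_Nt^aK_N(\sigma)$. Therefore
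\begin{equation}\label{eq:step}
e(\sigma_+)\le C_N\big(\eta^2+t^{a-N}K_N(\sigma)\big),\qquad K_N(\sigma_+)\le C_Nt^aK_N(\sigma).
\end{equation}

\emph{The starting point.} Let $\sigma$ be a Poisson structure near $\Pi$ with $\eps(\sigma)=0$. At a point of $\Delta_i$ near $y_i$ we have $F=\p_1F=\p_2F=0$. The biresidue of $Y_i$ is nonzero, so the block $(\sigma^{jl})_{j,l\ge3}$ is invertible at that point. The equation $D_\sigma F=0$ then gives $dF=0$ there. Hence $\sigma$ is admissible, and so is its pullback by any diffeomorphism $C^{\ell+1}$-close to the identity.

\emph{The iteration.} Fix $r\ge\ell$, then $N\ge2n+8(r+2)(1+3a)$, and then a large $t_0$. Put $t_{j+1}=t_j^{3/2}$ and $\sigma_0=\sigma$. Let $\sigma_{j+1}=\phi_{W_j}^*\sigma_j$ be given by the step above with $t=t_j$. We claim that, if $\|\sigma-\Pi\|_N$ is small enough, all $\sigma_j$ are admissible and
\begin{equation}\label{eq:induction}
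e(\sigma_j)\le t_j^{-1},\qquad K_N(\sigma_j)\le t_j^{3a}.
\end{equation}
This holds for $j=0$. Assume it up to $j$. Interpolation on $Z$ gives
\[
\|\sigma_j^n\|_{Z,\ell}\le Ct_j^{-1+\ell(1+3a)/N}\le Ct_j^{-7/8}.
\]
By \eqref{eq:step}, $e(\sigma_{j+1})\le C(t_j^{-7/4}+t_j^{4a-N})$ and $K_N(\sigma_{j+1})\le Ct_j^{4a}$. For large $t_0$ this is \eqref{eq:induction} for $j+1$. Interpolating between the two bounds in \eqref{eq:W} gives $\|W_j\|_{r+2}\le Ct_j^{-1/2}$. So $\phi_{W_0}\circ\dots\circ\phi_{W_j}$ is $C^{r+1}$-close to the identity, uniformly in $j$, and $\sigma_{j+1}$ is admissible. This proves the claim.

For any $N'\geq \ell$, the second inequality in \eqref{eq:step} and $t_0\cdots t_{j-1}\le t_j^2$ give
\[
K_{N'}(\sigma_j)\le C_{N'}^j\,t_j^{2a}K_{N'}(\sigma)=O(t_j^{3a}).
\]
Interpolating with $\|W_j\|_0\le Ct_j^{-7/8}$, we find that $W_j=O(t_j^{-1/2})$ in every norm. The compositions therefore converge in $C^\infty$ to a diffeomorphism $\psi$, and $\sigma_\infty=\psi^*\sigma$ is admissible with $e(\sigma_\infty)=0$. By the first estimate of Proposition \ref{prop:quadratic}, $\sigma_\infty$ is a $c$-bivector.

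By taking $t_0$ large and $\sigma$ close to $\Pi$, we make $\psi$ as $C^{r+1}$-close to the identity as we wish. Then $\omega'=\sigma_\infty^{-1}$ is a $c$-symplectic form which is as $C^{r-2}$-close to $\omega$ as we wish. Recall that $r\geq\ell$ was arbitrary.

\emph{The path method.} The map $(\mu,\beta)\mapsto d\mu+\beta$ from ${^c}\Omega^1(M)\times H$ to the closed $c$-forms of degree $2$ is a continuous surjection of Fr\'echet spaces, hence open. So $\omega'=\omega+\beta+d\mu$ with $\beta$ and $\mu$ small. The Moser isotopy $\rho_t$ of the segment $\omega+\beta+t\,d\mu$ is close to the identity, and $\phi=\psi\circ\rho_1$ satisfies $\phi^*\sigma=(\omega+\beta)^{-1}$.

\emph{The converse.} Suppose that $\phi$ is near the identity and $\phi^*\sigma$ is the inverse of any $c$-symplectic form. Then $\sigma^n$ vanishes to second order along $\phi(Y_i)$, which meets $\Delta_i$. So $\eps_i(\sigma)=0$.

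\emph{Uniqueness of $\beta$.} A $c$-isotopy acts trivially on ${^c}H^*(M)$ by Cartan's formula. So it suffices to show that a diffeomorphism which preserves $Z$ and is $C^1$-close to the identity is the end of a $c$-isotopy. Patching the flat connections of adapted charts gives a connection for which the local branches of $Z$ are totally geodesic. The diffeomorphism preserves each local branch, so it equals $x\mapsto\exp_xV(x)$ for a $C^1$-small $c$-vector field $V$. Then $x\mapsto\exp_x(tV(x))$ is the required isotopy. \qed

\medskip
By Lemma \ref{lem:IY}(a), we recover the deformation theorem of \cite{mot}, in the $C^\infty$ topology, as the case of one factor in the following statement.

\begin{corollary}[\textbf{Products of $b$-symplectic manifolds}]
A compact $c$-symplectic manifold whose biresidues all vanish is stable. In particular, any product of compact $b$-symplectic manifolds is stable.
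\end{corollary}

\begin{example}\label{ex:S4}
Let $v_1,\dots,v_5$ be the vector fields on $S^4=(\R^5\setminus0)/\R_{>0}$ induced by the $y_l\,\p/\p y_l$, so that $\sum v_l=0$. It is shown in \cite{ms} that
\[
\Pi=(v_1+v_2)\wedge(v_2+v_3)+(v_3+v_4)\wedge(v_4+v_5)
\]
is $c$-symplectic for $Z=\{y_1\cdots y_5=0\}$. The double locus consists of the ten spheres $Y_{ij}=\{y_i=y_j=0\}$.

Let $g=(y_iy_j)^{-1}\prod_{l\ne i,j}|y_l|^{w_l}$, where $w_i=w_j=-1$ and $\sum w_l=0$. Then $X_g=g\sum b_lv_l$, with
\[
b=(-w_2-w_3,\ w_1-w_3,\ w_1+w_2-w_4-w_5,\ w_3-w_5,\ w_3+w_4).
\]
By \eqref{eq:inv}, $g\Pi^2$ restricts to an invariant section on $Y_{ij}^\circ$ when the three $b_l$ with $l\ne i,j$ are equal. This happens for the following exponents $(w_l)_{l\ne i,j}$:
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{c|ccccc}
ij&12&13&14&15&23\\
w&(2,-4,4)&(2,1,-1)&(\frac12,0,\frac32)&(\frac32,-1,\frac32)&(2,3,-3)\\ \hline
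ij&24&25&34&35&45\\
w&(\frac12,1,\frac12)&(\frac32,0,\frac12)&(-3,3,2)&(-1,1,2)&(4,-4,2)
\end{array}
\]
By Lemma \ref{lem:IY}, a nonzero element of $I_{Y_{ij}}$ would be a nonzero multiple of this section on each component of $Y_{ij}^\circ$. It would behave like $|y_l|^{w_l+1}$ near $y_l=0$, so all three $w_l$ would be nonnegative integers. This never happens, and $\nu=0$.

Hence every Poisson structure on $S^4$ near $\Pi$ is $c$-symplectic. By the Mazzeo--Melrose theorem of \cite{ms}, ${^c}H^2(S^4)\cong\R^{10}$, and these structures are classified by their ten biresidues.
\end{example}

\section{Stability and Poisson cohomology}

\subsection{Smoothing a component}

\begin{lemma}\label{lem:glue}
Let $\Pi_t=\Pi+tP$ be Poisson structures on the disc bundle $\{|x|<4\}$ of a Euclidean vector bundle over a compact manifold. Suppose that for small $t$ there is a smooth family of vector fields $W_t$ on $\{1<|x|<4\}$ with $\Lie_{W_t}\Pi_t=P$. Then for small $t$ there is a smooth family of Poisson structures $\sigma_t$ with $\sigma_0=\Pi$, equal to $\Pi_t$ for $|x|<1$ and to $\Pi$ for $|x|>2$.
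\end{lemma}

\begin{proof}
Let $\chi$ have compact support in $\{1<|x|<4\}$ and equal $1$ near $\{2\le|x|\le3\}$. Let $\phi_t$ be the flow of $-\chi W_t$. For small $t$ we have $\frac d{dt}\phi_t^*\Pi_t=0$ on $\{2\le|x|\le3\}$. Put $\sigma_t=\phi_t^*\Pi_t$ for $|x|<3$ and $\sigma_t=\Pi$ for $|x|>2$.
\end{proof}

We will use the following identities, valid for a Poisson vector field $\xi$ and a function $g$:
\begin{equation}\label{eq:gxi}
\Lie_{g\xi}\Pi=X_g\wedge\xi,\qquad \Lie_{g\xi}\Pi^n=-\xi(g)\,\Pi^n .
\end{equation}

Let $Y$ be a smoothable component. Extend its immersion to a local diffeomorphism $\jmath:\mathcal N\to M$ from a neighborhood of $Y$ in its normal bundle, and pull back $Z$ and $\Pi$ to $\mathcal N$. If $Y$ is embedded we take $\jmath$ to be an embedding.

\begin{proposition}\label{prop:smooth}
There is a smooth family of Poisson structures $\sigma_t$ on $\mathcal N$, with $\sigma_0=\Pi$ and $\sigma_t=\Pi$ outside a fixed compact set, such that $\sigma_t^n=\Pi^n+ts$ near $Y$, where $s|_Y$ spans $I_Y$. Away from $Y$, the derivative $\dot\sigma_0$ is locally of the form $\Lie_V\Pi$.
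\end{proposition}

\begin{proof}
We first linearize $\omega$ along $Y$. Patching the local fields $\xi_1+\xi_2$ gives a $c$-vector field $\mathcal E$ which vanishes on $Y$ and whose linearization on the normal bundle is the identity. Such a vector field is the Euler field of a tubular neighborhood \cite{blm}. The branches of $Z$ are invariant under the fiberwise scalings $m_\tau$. So we may use adapted charts in which $x_1,x_2$ are linear on the fibers and the other coordinates $x'$ come from $Y$. Now $\xi_1,\xi_2$ are globally defined up to order.

The closed $c$-form $\omega_0=\lim_{\tau\to0}m_\tau^*\omega$ is obtained by setting $x_1=x_2=0$ in the $\omega_{ij}$. We have $\omega-\omega_0=d\mu$, where
\[
\mu=\int_0^1m_\tau^*\iota_{\mathcal E}(\omega-\omega_0)\,\frac{d\tau}\tau
\]
is a smooth $c$-form which vanishes at the points of $Y$. By the path method we may assume that $\omega=\omega_0$ near $Y$. Then $\xi_1$ and $\xi_2$ are Poisson vector fields.

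Extend a generator $s$ of $I_Y$ so that its coefficient is independent of $x_1,x_2$. This extension does not depend on the chart. Since $s$ vanishes at the triple points,
\[
g:=\frac s{\Pi^n}=\frac{f(x')}{x_1x_2}
\]
with $f$ smooth. The components of $D_\Pi s$ along the $\xi_i$ with $i\ge3$ are independent of $x_1,x_2$ and vanish on $Y$, so they vanish. By \eqref{eq:inv}, $X_g$ is a combination of $\xi_1$ and $\xi_2$. From $\xi_1g=\xi_2g=-g$ we find $X_g=\frac gB(\xi_2-\xi_1)$.

The vector fields $V_1=g\xi_1=(f/x_2)\p_1$ and $V_2=g\xi_2=(f/x_1)\p_2$ are smooth for $x_2\ne0$ and for $x_1\ne0$ respectively. By \eqref{eq:gxi},
\[
P:=\Lie_{V_1}\Pi=\Lie_{V_2}\Pi=-\frac fB\,\p_1\wedge\p_2
\]
is a smooth, globally defined cocycle. Directly, $[P,P]=0$, $P\wedge P=0$ and $\Lie_{V_i}P=0$. So $\Pi_t=\Pi+tP$ is Poisson, $\Lie_{V_i}\Pi_t=P$, and $\Pi_t^n=\Pi^n+ts$.

It remains to patch $V_1$ and $V_2$. Let $X^t$ denote Hamiltonian vector fields for $\Pi_t$. Then $X^t_g=(1+tg)X_g$, so
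\[
V_2-V_1=BX^t_{h_t},\qquad h_t=\frac{\log(1+tg)}t,\quad h_0=g.
\]
Choose a fiber metric, scaled so that the model contains $\{|x|\le4\}$, in which the two axes are orthogonal. Choose a partition of unity $\chi_1+\chi_2=1$ which depends only on the angle in the fiber, is symmetric under exchanging the axes, and has $\chi_i=0$ near the poles of $V_i$. On $\{1<|x|<4\}$ the function $g$ is bounded on the support of $d\chi_2$. So for small $t$
\[
W_t=\chi_1V_1+\chi_2V_2+Bh_tX^t_{\chi_2}
\]
is smooth there. It is unchanged when the axes are exchanged, since both $B$ and $d\chi_2$ change sign. Locally it equals $V_1$, $V_2$ or $V_1+BX^t_{\chi_2h_t}$, so $\Lie_{W_t}\Pi_t=P$.

Lemma \ref{lem:glue} now gives $\sigma_t$. Its derivative at $t=0$ is $P-\Lie_{\chi W_0}\Pi$ for $|x|<3$ and zero for $|x|>2$, which proves the last assertion.
\end{proof}

\subsection{The second Poisson cohomology of a $c$-symplectic manifold}

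For a Poisson $2$-cocycle $P$, let $G_P=n\Pi^{n-1}\wedge P$ be the corresponding variation of $\Pi^n$. Since $\Pi+tP$ is Poisson modulo $t^2$, the first equation in \eqref{eq:inv} gives
\begin{equation}\label{eq:linear}
D_\Pi G_P+D_P\Pi^n=0 .
\end{equation}

\begin{theorem}\label{thm:H2}
For every compact $c$-symplectic manifold, the map $P\mapsto(G_P|_Y)_Y$ gives an exact sequence
\[
0\to{^c}H^2(M)\to H^2_\Pi(M)\to\bigoplus_YI_Y\to0,\qquad \bigoplus_YI_Y\cong\R^\nu .
\]
\end{theorem}

\begin{proof}
The section $\Pi^n$ vanishes to second order on $Y$, so $D^Y_\Pi(G_P|_Y)=0$ by \eqref{eq:linear}. Also $\Pi^{n-1}=0$ at triple points. Thus $G_P|_Y\in I_Y$. If $P=\Lie_V\Pi$ then $G_P=\Lie_V\Pi^n$, and if $P$ is a $c$-bivector then $G_P$ is a multiple of $\Pi^n$. In both cases $G_P|_Y=0$, so the sequence is a well-defined complex.

If $\Lie_V\Pi$ is a $c$-bivector, then $\Lie_V\Pi^n$ vanishes on $Z$, so $V$ is tangent to $Z$. This proves exactness on the left.

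Suppose that $G_P$ vanishes on $\overline{Z_2}$. By Lemma \ref{lem:division}, after subtracting $\Lie_{TG_P}\Pi$ from $P$ we may assume that $G_P$ vanishes on $Z$, so that it is a multiple of $\Pi^n$. By \eqref{eq:inv} and \eqref{eq:linear}, $D_P\Pi^n$ vanishes on $Z$. This says that $P^{il}=0$ on $\{x_l=0\}$ for $l\le k$, so $P$ is a $c$-bivector.

For surjectivity, let $Y$ be smoothable. Let $P$ be the pushforward under $\jmath$ of the compactly supported cocycle $\dot\sigma_0$ of Proposition \ref{prop:smooth}, obtained by summing over preimages. It is a cocycle on $M$. Consider $G_P$ at a point where exactly two branches of $Z$ meet. Preimages off the zero section contribute nothing, because $\dot\sigma_0$ is locally a coboundary there. There is one preimage on the zero section if the point lies on $Y$, and none otherwise. So $G_P$ restricts to a generator of $I_Y$ on $Y$ and to zero on the other components.
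\end{proof}

The derivative of $\eps_i$ at $\Pi$ in the direction $P$ is $G_P(y_i)$. So the $\nu$ equations of Theorem \ref{thm:main} have independent differentials on $H^2_\Pi(M)$, with common kernel ${^c}H^2(M)$.

\begin{corollary}[\textbf{Criterion for stability}]\label{cor:iff}
For a compact $c$-symplectic manifold, consider the conditions
\begin{enumerate}
\item no component of the double locus is smoothable;
\item $\Pi$ is infinitesimally stable;
\item $\Pi$ is stable.
\end{enumerate}
Then $(1)\Leftrightarrow(2)\Rightarrow(3)$. All three are equivalent if each component of $\overline{Z_2}$ is embedded, and in particular if each component of $Z$ is embedded.
\end{corollary}

\begin{proof}
The first assertion follows from Theorems \ref{thm:main} and \ref{thm:H2}. If $Y_i$ is smoothable and embedded, the family of Proposition \ref{prop:smooth} extends by $\Pi$ to $M$. It satisfies $\eps_i(\sigma_t)=ts(y_i)+O(t^2)$, and $s(y_i)\ne0$ by Lemma \ref{lem:IY}(b). By the converse step in the proof of Theorem \ref{thm:main}, $\Pi$ is not stable.
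\end{proof}

\subsection{A counterexample for general $E$}

Let $M=T^2\times S^2$, with angles $u,z\in\R/2\pi\mathbb Z$ on $T^2$ and complex coordinate $w=re^{i\theta}$ on $S^2=\mathbb C\cup\{\infty\}$. Let $E$ be the free module generated by $\sin u\,\p_u$, $\p_z$, $r\p_r$ and $\p_\theta$. It is the product of a $b$-structure and an elliptic structure in the sense of \cite{ms}. Put
\[
A=\sin u\,\p_u+\tfrac23\sin^2(u/2)\,r\p_r,\qquad \Pi_b=(A+b\,r\p_r)\wedge\p_z+r\p_r\wedge\p_\theta\quad(b\in\R).
\]
The fields $A,\p_z,r\p_r,\p_\theta$ commute and generate $E$. So each $\Pi_b$ is the inverse of an $E$-symplectic form.

\begin{theorem}\label{thm:counter}
The structure $\Pi=\Pi_0$ is infinitesimally stable. It is nevertheless a $C^\infty$ limit of Poisson structures which are not diffeomorphic to the inverse of any $E$-symplectic form.
\end{theorem}

\begin{proof}
We use Malgrange's theorem \cite[Chapter VI]{malgrange}: a smooth function, or tuple of functions, lies in the $C^\infty$-module generated by finitely many real analytic ones if this holds for its Taylor series at every point.

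\emph{Infinitesimal stability.} Near either pole of $S^2$, write $w$ for the coordinate $w$ or $1/w$ which vanishes there. Near a zero of $\sin u$, let $x$ be $u$ or $u-\pi$. Then $\Pi^2$ is $xw\bar w$ up to a unit. A derivation of formal power series which preserves the ideal $(xw\bar w)$ preserves each of $(x)$, $(w)$ and $(\bar w)$. Hence $V\in E$ whenever $\Lie_V\Pi^2$ is a multiple of $\Pi^2$, so ${^E}H^2(M)\to H^2_\Pi(M)$ is injective. In the same way, if $D_P\Pi^2$ is divisible by $\Pi^2$, then $P(dx,\cdot)$, $P(dw,\cdot)$ and $P(d\bar w,\cdot)$ are divisible by $x$, $w$ and $\bar w$ respectively, and so $P\in\wedge^2E$.

Let $J$ be the module of sections of the form $\Lie_V\Pi^2+h\Pi^2$. Locally it is the ideal $(w\bar w,xw,x\bar w)$. As in the proof of Theorem \ref{thm:H2}, surjectivity follows once we show that $G=G_P$ lies in $J$ for each cocycle $P$. Since $X_z=-A$, equation \eqref{eq:linear} gives $\Lie_AG\in J$.

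Along a circle $x=w=0$, the Taylor series of $G$ modulo $J$ is a combination of the monomials $x^j$, $w^j$ and $\bar w^j$, with coefficients depending on $z$. Its part of lowest degree is annihilated by the linear part $\alpha x\p_x+\gamma r\p_r$ of $A$. On sections of $\K$, this linear part has eigenvalue
\[
\alpha(j-1)-2\gamma\ \text{ on }x^j,\qquad -\alpha+\gamma(j-2)\ \text{ on }w^j\text{ and }\bar w^j .
\]
At $u=\pi$ we have $(\alpha,\gamma)=(-1,\pm\frac23)$ and no eigenvalue vanishes. So $G\in J$ formally there, and the restriction of $G$ to the torus $w=0$ vanishes to infinite order at $u=\pi$. This restriction solves $\sin u\,\p_uG=(\operatorname{div}A)G$, so it is zero, as in Lemma \ref{lem:IY}(b). At $u=0$ we have $(\alpha,\gamma)=(1,0)$. Only the monomial $x$ has eigenvalue zero, and it does not occur because $G$ vanishes on the torus. Thus $G\in J$ formally at every point of $M$, and $G\in J$.

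\emph{Instability.} Let $q$ be a positive multiple of $3$ and let $b=1/q$. On $\{w\ne\infty\}$ put
\[
\kappa(u)=\cot(u/2)\cos^{2q/3}(u/2),\qquad \zeta=\kappa(u)\,\frac{w^{q+1}}{\bar w}\,e^{-2iqz},\qquad W=(\re\zeta)A .
\]
The vector field $\kappa A$ is smooth, so $W$ is smooth for $w\ne0$. The function $\zeta$ is an eigenfunction of $A,\p_z,r\p_r,\p_\theta$ with eigenvalues $-1,\,-2iq,\,q,\,i(q+2)$. Its Hamiltonian vector field for $\Pi_b$ is therefore $2iq\zeta(A-\bar w\p_{\bar w})$. By \eqref{eq:gxi},
\[
P:=\Lie_W\Pi_b=\re\big(-2iq\,w^{q+1}e^{-2iqz}\p_{\bar w}\big)\wedge\kappa A ,
\]
which is smooth across $w=0$.

For $|u|<\pi$ use the coordinates $x=\tan(u/2)$, $v=w\cos^{2/3}(u/2)$ and $z$. Then $A=x\p_x$, $W=h\p_x$ and $P=U\wedge\p_x$, with $h$ and $U$ independent of $x$. Hence $\Lie_WP=0$. Applying $\Lie_W$ to $[\Pi_b,P]=0$ gives $[P,P]=0$. So Lemma \ref{lem:glue} applies around the torus $w=0$, with $W_t=W$, and yields Poisson structures $\sigma_t$ on $M$ which tend to $\Pi_b$ as $t\to0$.

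Near $x=v=0$ we have $\sigma_t^2=(1+t\re\zeta)\Pi_b^2$, which up to a nonzero constant is
\[
x|v|^2+t\re\big(v^{q+2}e^{-2iqz}\big).
\]
Suppose that $t\neq0$ and $\sigma_t$ is diffeomorphic to the inverse of an $E$-symplectic form. The function above has a zero of order three at the origin, so it must then have a factor with nonzero differential there. The only real linear factor of its cubic part is $x$. So it vanishes on a smooth graph $x=x(v,z)$, and $|v|^2$ divides $\re v^{q+2}$, which is false.

Letting $q\to\infty$, and taking $t=t(q)\ne0$ small enough, gives the required sequence.
\end{proof}

\end{document}
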